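\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FL}{\mathbf{L}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pa}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fR}{\mathfrak{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A variational proof for the diffuse boundary layer]{A short variational proof of existence for the Boltzmann boundary layer with diffuse reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang and Wang on the nonlinear Knudsen layer of a hard sphere gas with diffuse reflection and zero far-field Mach number. The linear problem is solved directly on the half-line by one application of the Riesz representation theorem, with no approximating problems and no solvability conditions to match. We recover existence, uniqueness, exponential decay in weighted $L^\infty_{x,v}$, continuity away from the grazing set, and Lipschitz dependence on the data. The proof also allows more velocity weights, and shows that the solution decays at the same rate as the source.
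\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the steady Boltzmann equation
\begin{equation}\label{boltz}
v_3\pa_xF=Q(F,F)+\mathcal S,\qquad (x,v)\in\R_+\times\R^3,\quad \R_+=(0,\infty),
\end{equation}
for a gas of hard spheres. The collision operator is
\[
Q(F_1,F_2)(v)=\int_{\R^3}\int_{\mathbb S^2}|(v-v_*)\cdot\omega|\,
\big\{F_1(v_*')F_2(v')-F_1(v_*)F_2(v)\big\}\,d\omega\,dv_*,
\]
where $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v_*+[(v-v_*)\cdot\omega]\omega$.

The linearized problem with prescribed incoming data, known as the Milne problem, was solved by Bardos--Caflisch--Nicolaenko \cite{BCN} through approximation by finite slabs. Coron--Golse--Sulem \cite{CGS} classified the well-posed linear problems and included reflecting walls. Golse--Poupaud \cite{GP} obtained weighted $L^\infty$ bounds, and Golse--Perthame--Sulem \cite{GPS} treated the nonlinear problem with specular reflection. A second method, due to Ukai--Yang--Yu \cite{UYY} and extended to the degenerate Mach numbers by Golse \cite{Go}, adds damping terms and removes them afterwards by imposing finitely many conditions. General linear $L^2$ theories based on damping were given by Li--Lu--Sun \cite{LLS1,LLS2} and Bernhoff \cite{Be}.

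For diffuse reflection at zero Mach number, Huang--Wang \cite{HW} constructed the nonlinear boundary layer in weighted $L^\infty_{x,v}$ and proved its continuity, which is needed in Hilbert expansions. Jiang--Luo--Wu \cite{JLW} later treated Maxwell reflection and all cutoff kernels, using both slabs and damping. Our aim is a simple proof of the main theorem of \cite{HW}, starting from the textbook properties of the collision operator.

\smallskip

Let $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, let $p_E^0>0$, and put $\R^3_+=\{v_3>0\}$. The conditions at the wall and at infinity are
\[
F(0,v)|_{v_3>0}=\sqrt{2\pi}\,\mu(v)\int_{\eta_3<0}|\eta_3|F(0,\eta)\,d\eta+R(v),
\qquad \lim_{x\to\infty}F=p_E^0\mu .
\]
Write $F=p_E^0\mu+\sqrt\mu\,\ff$, $\mathcal S=\sqrt\mu\,\fS$ and $R=\sqrt\mu\,\fR$, and set
\begin{gather*}
\Gamma(f,h)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu h),\qquad
\FL f=-\Gamma(\sqrt\mu,f)-\Gamma(f,\sqrt\mu)=\nu f-Kf,\\
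P_\gamma f=\sqrt{2\pi\mu(v)}\int_{\eta_3<0}|\eta_3|\sqrt{\mu(\eta)}f(\eta)\,d\eta .
\end{gather*}
The collision frequency $\nu\simeq1+|v|$ and the integral operator $K$ are described in Appendix \ref{app}. Note that $P_\gamma\sqrt\mu=\sqrt\mu$. The null space of $\FL$ is $\N=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\sqrt\mu$.

This problem is overdetermined. As in \cite{HW}, the boundary condition is therefore corrected by a second unknown $\ff^\infty$ in the space
\[
\N_\infty=\Big\{\Big(b_1v_1+b_2v_2+c\,\frac{|v|^2-3}{2}\Big)\sqrt\mu\ :\ b_1,b_2,c\in\R\Big\},
\]
which we norm by $|\ff^\infty|=|(b_1,b_2,c)|$. The problem for the pair $(\ff,\ff^\infty)$ is
\begin{equation}\label{NL}
\begin{cases}
v_3\pa_x\ff+p_E^0\FL\ff=\Gamma(\ff,\ff)+\fS,\\
\ff(0,v)|_{v_3>0}=P_\gamma\ff(0)-(I-P_\gamma)\ff^\infty+\fR,\\
\lim_{x\to\infty}\ff(x,v)=0,\qquad \ff^\infty\in\N_\infty .
\end{cases}
\end{equation}
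Solutions are understood in the mild sense \eqref{mild}, and the limit is taken for a.e.\ $v$.

With $w(v)=(1+|v|^2)^{\beta/2}e^{\varpi|v|^2}$ and $\sigma\ge0$, define
\[
\|f\|_\sigma=\|e^{\sigma x}wf\|_{L^\infty_{x,v}},\qquad
[g,r]_\sigma=\|\nu^{-1}g\|_\sigma+|wr|_{L^\infty(\R^3_+)} .
\]
We call a pair of data $(g,r)$ \emph{admissible} if $g(x,\cdot)\perp\N$ for a.e.\ $x$ and $\int_{v_3>0}v_3\sqrt\mu\,r\,dv=0$. The complement of the grazing set is
\[
D=\big([0,\infty)\times\R^3\big)\setminus\{(0,v):v_3=0\}.
\]

\begin{theorem}\label{main}
Let $\beta>2$ and $0\le\varpi<\frac14$. There is $\sigma_*>0$, depending only on $p_E^0$, such that for each $\sigma_0\in(0,\sigma_*]$ there are $\delta_0,\varepsilon_0,C>0$ with the following properties. Let $(\fS,\fR)$ be admissible, with $\delta:=[\fS,\fR]_{\sigma_0}\le\delta_0$.
\begin{enumerate}
\item[(i)] Problem \eqref{NL} has a mild solution $(\ff,\ff^\infty)$ with
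\begin{equation}\label{mainest}
\|\ff\|_{\sigma_0}+|w\ff(0)|_{L^\infty(\R^3)}+|\ff^\infty|\le C\delta .
\end{equation}
\item[(ii)] This is the only mild solution such that $\|\ff\|_0\le\varepsilon_0$ and $\|\ff\|_\sigma<\infty$ for some $\sigma>0$. The map $\mathbb G(\fS,\fR):=\ff^\infty$ satisfies $\mathbb G(0,0)=0$.
\item[(iii)] If $\fS$ is continuous on $\R_+\times\R^3$ and $\fR$ is continuous on $\R^3_+$, then $\ff$ is continuous on $D$.
\item[(iv)] The solutions for two such pairs of data satisfy
\begin{equation}\label{lip}
\|\ff_1-\ff_2\|_{\sigma_0}+|w(\ff_1-\ff_2)(0)|_{L^\infty(\R^3)}+|\ff_1^\infty-\ff_2^\infty|
\le C[\fS_1-\fS_2,\fR_1-\fR_2]_{\sigma_0}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{HW}. That theorem assumes $\beta\ge3$, $\varpi<\frac18$ and a small $\sigma_0<1$. It asserts \eqref{mainest} and \eqref{lip} for the norms $\|\cdot\|_\sigma$, $0<\sigma<\sigma_0$, with constant $C/(\sigma_0-\sigma)$. These bounds follow from ours, since $\|\cdot\|_\sigma\le\|\cdot\|_{\sigma_0}$ and $\sigma_0-\sigma<1$. Uniqueness is asserted there among the solutions that obey these bounds. Such a solution has $\|\ff\|_0\le\|\ff\|_{\sigma_0/2}\le2C\delta_0/\sigma_0$, so (ii) applies to it after $\delta_0$ is decreased.
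\end{remark}

Theorem \ref{main} follows by contraction from the corresponding result for the linear problem
\begin{equation}\label{LIN}
\begin{cases}
v_3\pa_xf+p_E^0\FL f=g,\\
f(0,v)|_{v_3>0}=P_\gamma f(0)-(I-P_\gamma)f^\infty+r,\\
\lim_{x\to\infty}f(x,v)=0,\qquad f^\infty\in\N_\infty .
\end{cases}
\end{equation}

\begin{theorem}\label{linear}
Let $\beta>2$ and $0\le\varpi<\frac14$. There is $\sigma_*>0$, depending only on $p_E^0$, such that the following holds for $0<\sigma\le\sigma_*$. If $(g,r)$ is admissible and $[g,r]_\sigma<\infty$, then \eqref{LIN} has exactly one mild solution $(f,f^\infty)$ with $\|f\|_0<\infty$, and
\begin{equation}\label{linest}
\|f\|_\sigma+|f^\infty|\le C_\sigma[g,r]_\sigma .
\end{equation}
If $g$ is continuous on $\R_+\times\R^3$ and $r$ is continuous on $\R^3_+$, then $f$ is continuous on $D$.
\end{theorem}

Here is the idea of the proof, for $p_E^0=1$. Suppose that $u$ solves $v_3\pa_xu+\FL u=g$ with incoming value $r$ and zero mass flux. Since $r$ carries no mass, $P_\gamma u(0)=0$, so $u$ satisfies the diffuse condition as well. It is thus enough to solve this Milne problem and subtract the limit of $u$. No reflected trajectories occur.

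Split $u=u_e+u_o$ into its even and odd parts in $v_3$, and let $M=(\FL+\FP)^{-1}$, where $\FP$ is the orthogonal projection onto $\N$. When $g=0$, eliminating $u_o=-Mv_3\pa_xu_e$ leaves the Euler--Lagrange equation of the energy
\[
\int_{\R^3}|v_3|\,u_e(0)^2\,dv+\int_0^\infty\big\{\ip{Mv_3\pa_xu_e}{v_3\pa_xu_e}+\ip{\FL u_e}{u_e}\big\}\,dx ,
\]
with $r$ entering as a linear term. The main observation is that this energy is already a squared Hilbert norm on the half-line. The Hilbert space contains the even elements of $\N$ as constant functions, so the Riesz theorem finds the state at infinity together with the solution. The odd part is square integrable in $x$, so the conserved fluxes of mass, tangential momentum and energy vanish. In particular $\FP u_o=0$, and the term $\FP$ in $M$ has no effect. One energy inequality then gives the decay of $(I-\FP)u$. The remaining part of $u$ is controlled by a projection $\Pi$ onto $\N$ that uses only velocities with $v_3>0$: its value at the wall is given by $r$, and its derivative by the equation. Finally, in one space dimension the passage from $L^2$ to $L^\infty$ needs only the Cauchy--Schwarz inequality and the local integrability of $|v_3|^{-1/2}$.

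This replaces the back-time cycles of \cite{HW} and its successive limits in the reflection coefficient, the penalization and the slab length. Compared with the damping method \cite{Go,LLS1,LLS2,Be,JLW}, there is no damping operator to be built from the inverted Burnett functions, and no finite system to be solved in order to remove it. That method is more general, however: ours depends on the symmetry $v_3\mapsto-v_3$, and hence on the Mach number being zero.

Several ingredients are borrowed. The even-parity principle is due to Vladimirov \cite{Vl} in neutron transport; see Egger--Schlottbom \cite{ES} for a modern account. The closest precedent is \cite{LLS1,LLS2}, where the even--odd splitting and an inf--sup argument are applied to the damped half-space equation. The link between diffuse and incoming conditions is classical, cf.\ \cite{CGS}. The flux identity in Lemma \ref{decay} goes back to \cite{BCN,GPS} and is also used in \cite{HW}. Iterating Duhamel's formula to gain boundedness is a standard device \cite{Vi,GP,UYY,Guo}, and negative powers of $|v_3|$ serve this purpose in \cite{JLW} too. The contraction argument is the usual one, as in \cite{HW}. What we have not found in the literature is the use of the undamped energy space, together with $\Pi$, to solve the half-space problem.

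\smallskip

Section \ref{sec:lin} proves Theorem \ref{linear}, and Section \ref{sec:nl} deduces Theorem \ref{main}. Appendix \ref{app} states the facts about the collision operator that we use.

\smallskip

We write $\ip{h}{\tilde h}=\int_{\R^3}h\tilde h\,dv$ and $h^\perp=(I-\FP)h$. The norms of $L^2_\nu=L^2(\nu\,dv)$, $L^2_{1/\nu}=L^2(\nu^{-1}dv)$ and $L^2(|v_3|dv)$ are $|\cdot|_\nu$, $|\cdot|_{1/\nu}$ and $|\cdot|_\gamma$. ``Even'' and ``odd'' refer to $v_3\mapsto-v_3$, and $h_e$, $h_o$ are the even and odd parts of $h$. The even elements of $\N$ form the space $\N_e=\R\sqrt\mu\oplus\N_\infty$, the orthogonal complement of $v_3\sqrt\mu$ in $\N$. Functions on $\R^3_+$ are extended by zero. Constants $C$ may depend on $p_E^0$, $\beta$, $\varpi$ and the decay rate, but not on the data.

\section{Existence for the linearized problem}\label{sec:lin}

For $b=b(v)$, and for $h=h(x,v)$ extended by zero to $x\le0$, put
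\[
Eb(x,v)=\mathbf 1_{\{v_3>0\}}e^{-p_E^0\nu x/v_3}b(v),\qquad
Th(x,v)=\int_0^\infty e^{-p_E^0\nu s}h(x-sv_3,v)\,ds .
\]
A \emph{mild solution} of $v_3\pa_xf+p_E^0\FL f=g$ with incoming value $b$ is a function with $\|f\|_0<\infty$ such that
\begin{equation}\label{mild}
f=Eb+T(p_E^0Kf+g)\qquad\text{for a.e.\ $v$ and all $x\ge0$.}
\end{equation}
It is continuous in $x\ge0$ for a.e.\ $v$, so
\begin{equation}\label{suptrace}
|wf(0)|_{L^\infty(\R^3)}\le\|f\|_0 .
\end{equation}

After the change of variable $x\mapsto p_E^0x$ we may assume in this section that $p_E^0=1$. With $\nu_0$ and $c_0$ from \eqref{nu} and \eqref{gap}, we fix
\[
\kappa=\nu_0\min\{1,c_0/2\},\qquad 0<\sigma\le\sigma_*:=\kappa/4 .
\]
The assumption $\beta>2$ gives $\nu w^{-2}\in L^1(\R^3)$, and therefore
\begin{equation}\label{data}
e^{\sigma x}|g(x)|_{1/\nu}+|r|_\gamma\le C[g,r]_\sigma\qquad\text{for a.e.\ }x.
\end{equation}

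Let $W$ be the space of functions $u$ with $u\in L^2(0,l;L^2_\nu)$ and $v_3\pa_xu\in L^2(0,l;L^2_{1/\nu})$ for every $l<\infty$. If $u\in W$, then for a.e.\ $v$ the function $u(\cdot,v)$ is in $H^1(0,l)$, and we take its continuous representative. It satisfies
\[
|v_3|\sup_{0\le x\le l}u(x,v)^2\le\int_0^l\big\{l^{-1}|v_3|u^2+2|u|\,|v_3\pa_xu|\big\}\,dx .
\]
Hence each trace $u\mapsto u(x)$ is continuous from $W$ to $L^2(|v_3|dv)$. By Fubini's theorem, $\ip{v_3u}{\varphi}$ is locally absolutely continuous on $[0,\infty)$ for $u,\varphi\in W$, with
\begin{equation}\label{green}
\frac{d}{dx}\ip{v_3u}{\varphi}=\ip{v_3\pa_xu}{\varphi}+\ip{u}{v_3\pa_x\varphi}.
\end{equation}

\subsection{A priori $L^\infty_{x,v}$ estimate and continuity}

\begin{lemma}\label{Linfty}
Let $f\in W$ solve $v_3\pa_xf+\FL f=g$, and let $b=f(0)|_{v_3>0}$. Suppose that $[g,b]_\sigma\le A$ and
\begin{equation}\label{local}
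\int_0^\infty e^{-\kappa|x-y|}|f(y)|_\nu^2\,dy\le A^2e^{-2\sigma x}\qquad\text{for all }x\ge0 .
\end{equation}
Then $f$ is a mild solution and $\|f\|_\sigma\le CA$.
\end{lemma}

\begin{proof}
We use the function $k_*$ of Lemma \ref{kernel}. Since $k_*\in L^2$, we have $|Kf(y,v)|\le C|f(y)|_\nu$. Integrating \eqref{local} in $x$ shows that $f\in L^2(\R_+;L^2_\nu)$. So, for a.e.\ $v$, the function $f-Eb-T(Kf+g)$ is in $L^2(\R_+)$, solves $v_3\pa_xh+\nu h=0$, and vanishes at $x=0$ if $v_3>0$. It is therefore zero:
\begin{equation}\label{duh}
f=f_0+TKf,\qquad f_0=Eb+Tg .
\end{equation}
Since $\sigma|v_3|\le\nu/2$,
\begin{equation}\label{Tbound}
|h|\le e^{-\sigma x}a(v)\quad\text{implies}\quad |Th|\le2e^{-\sigma x}a(v)/\nu(v),
\end{equation}
and $\|f_0\|_\sigma\le2A$.

\emph{Step 1. Boundedness.} Put $\lambda=\nu/|v_3|\ge\kappa$. The Cauchy--Schwarz inequality and \eqref{local} give
\[
|TKf(x,v)|\le\frac C{|v_3|}\int_0^\infty e^{-\lambda|x-y|}|f(y)|_\nu\,dy
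\le\frac{C}{|v_3|}\Big(\frac2\lambda\Big)^{1/2}Ae^{-\sigma x}
\le\frac{CAe^{-\sigma x}}{|v_3|^{1/2}} .
\]
Thus $|f|\le CA(1+|v_3|^{-1/2})e^{-\sigma x}$. By \eqref{graze}, this implies $|Kf|\le CAe^{-\sigma x}$. Using \eqref{duh} again, we get $|f|\le CAe^{-\sigma x}$.

\emph{Step 2. The velocity weight.} Let $w_j=\min\{w,j\}$. By Step 1, $N_j=\|e^{\sigma x}w_jf\|_{L^\infty_{x,v}}$ is finite. Since $w_j(v)/w_j(\eta)\le1+w(v)/w(\eta)$, it follows from \eqref{kstar}, \eqref{duh} and \eqref{Tbound} that
\[
e^{\sigma x}w_j|f|\le2A+2\|k_*\|_{L^1}N_j/\nu(v).
\]
The last term is at most $N_j/2$ outside a ball in $v$ that does not depend on $j$. Inside this ball, the left side is at most $CA$ by Step 1. Hence $N_j\le CA$, and we let $j\to\infty$.
\end{proof}

\begin{lemma}\label{cont}
Let $f$ be a mild solution with $[g,b]_0<\infty$. If $g$ is continuous on $\R_+\times\R^3$ and $b$ is continuous on $\R^3_+$, then the right side of \eqref{mild} is continuous on $D$.
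\end{lemma}

\begin{proof}
The function $f$ is bounded, and it is continuous in $x$ for a.e.\ velocity. The map $v\mapsto k(v,\cdot)\in L^1$ is continuous by Lemma \ref{kernel}. So $Kf$ is bounded and continuous, by dominated convergence. Thus $h=Kf+g$ is continuous on $\R_+\times\R^3$, and $|h|\le C\nu$. If $(x,v)\in D$, then $x-sv_3=0$ for at most one $s$. Dominated convergence now shows that $Th$ is continuous at $(x,v)$. Finally, $Eb$ is continuous where $v_3\ne0$, and it tends to zero at points with $x>0$ and $v_3=0$.
\end{proof}

\subsection{Variational solution and decay estimates}

The form $\int_{v_3>0}v_3^2\,h\tilde h\,dv$ is an inner product on $\N$. Choose a basis $n_1,\dots,n_5$ of $\N$ that is orthonormal for it, and define
\[
\Pi h=\sum_{i=1}^5n_i\int_{v_3>0}v_3^2\,h\,n_i\,dv .
\]
This is a projection onto $\N$, and $\Pi h$ depends only on $h|_{v_3>0}$. We have
\begin{equation}\label{Pi}
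|\Pi h|_\nu\le C|h|_\gamma,\qquad
|h-\Pi h|_\nu\le C|h^\perp|_\nu,\qquad
|\pa_x\Pi u|_\nu\le C|v_3\pa_xu|_{1/\nu}\quad(u\in W).
\end{equation}
The first bound is the Cauchy--Schwarz inequality. The second follows from it, since $h-\Pi h=h^\perp-\Pi h^\perp$. The third is \eqref{green} with $\varphi=\mathbf 1_{\{v_3>0\}}v_3n_i$.

\begin{lemma}\label{exist}
Let $g\in L^2(\R_+;L^2_{1/\nu})$ with $g(x)\perp\N$ for a.e.\ $x$, and let $|r|_\gamma<\infty$. There is $u\in W$ with $u^\perp\in L^2(\R_+;L^2_\nu)$ such that
\begin{gather}
v_3\pa_xu+\FL u=g,\qquad u(0)|_{v_3>0}=r,\label{milne}\\
\ip{v_3u(x)}{n}=0\qquad\text{for all }x\ge0,\ n\in\N_e.\label{flux}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1. The energy space.} By \eqref{gap}, the bounded symmetric operator $\FL+\FP:L^2_\nu\to L^2_{1/\nu}$ is coercive. Its inverse $M$ is bounded and symmetric, preserves parity, and satisfies $\ip{Mh}{h}\simeq|h|_{1/\nu}^2$. Let $V$ consist of the even $\varphi\in W$ for which
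\[
\|\varphi\|_V^2=|\varphi(0)|_\gamma^2+\int_0^\infty\big\{\ip{Mv_3\pa_x\varphi}{v_3\pa_x\varphi}+\ip{\FL\varphi}{\varphi}\big\}\,dx
\]
is finite. The integrand is comparable to $|v_3\pa_x\varphi|_{1/\nu}^2+|\varphi^\perp|_\nu^2$. By \eqref{Pi},
\[
|\varphi(x)|_\nu\le C\Big\{|\varphi^\perp(x)|_\nu+|\varphi(0)|_\gamma+\int_0^x|v_3\pa_x\varphi(y)|_{1/\nu}\,dy\Big\},
\]
so $\|\varphi\|_{L^2(0,l;L^2_\nu)}\le C_l\|\varphi\|_V$ for every $l$. A Cauchy sequence $\varphi_j$ in $V$ therefore has a limit $\varphi$ in $W$. The limits of $\varphi_j(0)$, $v_3\pa_x\varphi_j$ and $\varphi_j^\perp$ in their $L^2$ spaces are then $\varphi(0)$, $v_3\pa_x\varphi$ and $\varphi^\perp$. Thus $V$ is a Hilbert space.

\emph{Step 2. The solution.} Since $\ip{g_e}{\varphi}=\ip{g}{\varphi^\perp}$ for even $\varphi$, the functional
\[
\ell(\varphi)=2\int_{v_3>0}v_3\,r\,\varphi(0)\,dv+\int_0^\infty\big\{\ip{Mg_o}{v_3\pa_x\varphi}+\ip{g_e}{\varphi}\big\}\,dx
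\]
is bounded on $V$. Let $u_e\in V$ be its Riesz representative, and define the odd function
\begin{equation}\label{odd}
u_o=M(g_o-v_3\pa_xu_e)\in L^2(\R_+;L^2_\nu).
\end{equation}
The identity $(u_e,\varphi)_V=\ell(\varphi)$ reads
\begin{equation}\label{weak}
2\int_{v_3>0}v_3\big(u_e(0)-r\big)\varphi(0)\,dv
+\int_0^\infty\big\{\ip{\FL u_e-g_e}{\varphi}-\ip{u_o}{v_3\pa_x\varphi}\big\}\,dx=0 .
\end{equation}
Testing with even $\varphi\in C_c^\infty(\R_+\times\R^3)$ gives
\begin{equation}\label{even}
v_3\pa_xu_o+\FL u_e=g_e ,
\end{equation}
because both sides are even. Hence $u_o\in W$. So $u=u_e+u_o$ belongs to $W$, and $u^\perp\in L^2(\R_+;L^2_\nu)$. For even $\varphi\in C_c^\infty([0,\infty)\times\R^3)$, formulas \eqref{green} and \eqref{even} turn \eqref{weak} into
\[
2\int_{v_3>0}v_3\big(u_e(0)+u_o(0)-r\big)\varphi(0)\,dv=0 .
\]
This is the boundary condition in \eqref{milne}.

\emph{Step 3. The fluxes.} Let $n\in\N_e$. By parity, $\ip{v_3u}{n}=\ip{v_3u_o}{n}$. This function of $x$ is constant by \eqref{even}, and square integrable on $\R_+$ by \eqref{odd}. So it is zero, which proves \eqref{flux}. The case $n=\sqrt\mu$ says that $\FP u_o=0$, since $u_o$ is odd. Therefore \eqref{odd} reduces to $v_3\pa_xu_e+\FL u_o=g_o$. Adding \eqref{even} gives the equation in \eqref{milne}.
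\end{proof}

\begin{lemma}\label{decay}
Let $(g,r)$ be admissible with $[g,r]_\sigma\le1$, and let $u$ be given by Lemma \ref{exist}. There is $u^\infty\in\N_e$ with $|u^\infty|_\nu\le C$ such that $f=u-u^\infty$ satisfies \eqref{local} with $A=C$.
\end{lemma}

\begin{proof}
\emph{Step 1. Decay of $u^\perp$.} Let $J=\ip{v_3u}{u}$. By \eqref{flux} with $n=\sqrt\mu$, we have $\FP u\in\N_e$. Then $\ip{v_3u}{\FP u}=0$ by \eqref{flux}, and $\ip{v_3\FP u}{\FP u}=0$ by parity. Hence
\[
J=\ip{v_3u^\perp}{u^\perp},\qquad \kappa|J|\le\tfrac12c_0|u^\perp|_\nu^2 .
\]
In particular $J\in L^1(\R_+)$. Also $J(0)\le|r|_\gamma^2$, and \eqref{green} and \eqref{gap} give
\[
J'=2\ip{g}{u^\perp}-2\ip{\FL u}{u}\le c_0^{-1}|g|_{1/\nu}^2-c_0|u^\perp|_\nu^2 .
\]
Fix $x\ge0$ and put $\rho(y)=e^{-\kappa|x-y|}$. Since $|\rho'|\le\kappa\rho$,
\[
(\rho J)'+\tfrac12c_0\,\rho\,|u^\perp|_\nu^2\le c_0^{-1}\rho\,|g|_{1/\nu}^2 .
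\]
Integrate over $(0,l)$, and let $l\to\infty$ along a sequence on which $J(l)\to0$. By \eqref{data} and $2\sigma\le\kappa/2$,
\begin{equation}\label{micro}
\int_0^\infty e^{-\kappa|x-y|}|u^\perp(y)|_\nu^2\,dy
\le Ce^{-\kappa x}+C\int_0^\infty e^{-\kappa|x-y|-2\sigma y}\,dy\le Ce^{-2\sigma x}.
\end{equation}

\emph{Step 2. The limit at infinity.} By \eqref{micro}, $\int_x^{x+1}|u^\perp|_\nu\,dy\le Ce^{-\sigma x}$ for every $x\ge0$. Summing over consecutive unit intervals, and using \eqref{Pi} and $v_3\pa_xu=g-\FL u^\perp$, we get
\[
\int_x^\infty|\pa_y\Pi u|_\nu\,dy\le C\int_x^\infty\big\{|g|_{1/\nu}+|u^\perp|_\nu\big\}\,dy\le Ce^{-\sigma x}.
\]
So $\Pi u(x)$ has a limit $u^\infty\in\N$, and $|\Pi u(x)-u^\infty|_\nu\le Ce^{-\sigma x}$. Since $\Pi u(0)=\Pi r$, it follows that $|u^\infty|_\nu\le C$. By \eqref{Pi} again,
\[
|f(y)|_\nu\le C|u^\perp(y)|_\nu+Ce^{-\sigma y},
\]
so \eqref{micro} implies \eqref{local}. Finally, \eqref{flux} gives $\ip{u^\infty}{v_3\sqrt\mu}=-\ip{f(x)}{v_3\sqrt\mu}$ for all $x$. The right side is square integrable on $\R_+$, so this constant is zero and $u^\infty\in\N_e$.
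\end{proof}

\subsection{Proof of Theorem \ref{linear}}

\emph{Step 1. Existence.} By linearity, assume $[g,r]_\sigma\le1$. Take $f=u-u^\infty$ from Lemma \ref{decay}. It solves $v_3\pa_xf+\FL f=g$ with incoming value $b=r-u^\infty$, and $[g,b]_\sigma\le C$ because $\varpi<\frac14$. By Lemma \ref{Linfty}, $f$ is a mild solution with $\|f\|_\sigma\le C$. Lemma \ref{cont} gives the continuity statement.

To check the diffuse condition, take $x=0$ and $n=\sqrt\mu$ in \eqref{flux}:
\[
\int_{v_3<0}|v_3|\sqrt\mu\,u(0)\,dv=\int_{v_3>0}v_3\sqrt\mu\,r\,dv=0 .
\]
Thus $P_\gamma f(0)+P_\gamma u^\infty=P_\gamma u(0)=0$, and
\[
f(0)|_{v_3>0}=r-u^\infty=P_\gamma f(0)-(I-P_\gamma)u^\infty+r .
\]
Write $u^\infty=a\sqrt\mu+f^\infty$ with $f^\infty\in\N_\infty$. Since $(I-P_\gamma)\sqrt\mu=0$, the pair $(f,f^\infty)$ solves \eqref{LIN} and satisfies \eqref{linest}.

\emph{Step 2. Uniqueness.} Let $(f,f^\infty)$ be a mild solution of \eqref{LIN} with $g=0$ and $r=0$. Then $|f|+|Kf|\le C/w$, so $f\in W$. The function
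\[
u=f+f^\infty-P_\gamma\big(f(0)+f^\infty\big)
\]
solves $v_3\pa_xu+\FL u=0$, has zero incoming value, and tends to an even function as $x\to\infty$. Hence $J=\ip{v_3u}{u}$ satisfies $J(0)\le0$, and $J(x)\to0$ by dominated convergence. Since $J'=-2\ip{\FL u}{u}\le0$, we conclude that $J\equiv0$ and $u^\perp=0$. The equation then gives $\pa_xf=0$, so $f=0$. The boundary condition now says that $f^\infty$ agrees with a multiple of $\sqrt\mu$ on $\R^3_+$. As $f^\infty\in\N_\infty$, this forces $f^\infty=0$. \qed

\section{Proof of Theorem \ref{main}}\label{sec:nl}

Let $C_0$ be the constant in \eqref{linest} for $\sigma=\sigma_0$, and let $C_1$ be the constant in \eqref{Gamma}. Put
\[
\varepsilon_0=\frac1{4C_0C_1},\qquad\delta_0=\frac{\varepsilon_0}{2C_0},\qquad
\mathcal U=\{f:\ \|f\|_0\le\varepsilon_0,\ \|f\|_{\sigma_0}<\infty\}.
\]
Writing $\Gamma(f,f)-\Gamma(h,h)=\Gamma(f-h,f)+\Gamma(h,f-h)$, we obtain from \eqref{Gamma}
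\begin{equation}\label{half}
C_0\big\|\nu^{-1}\{\Gamma(f,f)-\Gamma(h,h)\}\big\|_{\sigma_0}\le\tfrac12\|f-h\|_{\sigma_0}\qquad(f,h\in\mathcal U).
\end{equation}

\emph{Step 1. Existence and continuity.} For $f\in\mathcal U$, the data $(\Gamma(f,f)+\fS,\fR)$ are admissible. Let $\Psi f$ be the first component of the corresponding solution of \eqref{LIN}. By \eqref{linest} and \eqref{half},
\[
\|\Psi0\|_{\sigma_0}\le\tfrac12\varepsilon_0,\qquad\|\Psi f-\Psi h\|_{\sigma_0}\le\tfrac12\|f-h\|_{\sigma_0}.
\]
So $\Psi$ is a contraction of the ball $\{\|f\|_{\sigma_0}\le\varepsilon_0\}\subset\mathcal U$. Its fixed point $\ff$, with the associated $\ff^\infty$, solves \eqref{NL}.

If $f$ is bounded and continuous on $D$, then $\Gamma(f,f)$ is continuous on $\R_+\times\R^3$, by \eqref{Gform} and dominated convergence. For continuous data, Theorem \ref{linear} therefore shows that every iterate $\Psi^j0$ is continuous on $D$. The iterates converge uniformly, which proves (iii).

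\emph{Step 2. The estimates.} Let $(\ff_i,\ff_i^\infty)$, $i=1,2$, be any solutions with $\ff_i\in\mathcal U$ and data $(\fS_i,\fR_i)$. Apply Theorem \ref{linear} to their difference, and absorb the quadratic term by \eqref{half}. This gives
\begin{equation}\label{stab}
\|\ff_1-\ff_2\|_{\sigma_0}+|\ff_1^\infty-\ff_2^\infty|\le2C_0[\fS_1-\fS_2,\fR_1-\fR_2]_{\sigma_0}.
\end{equation}
Together with \eqref{suptrace}, this proves (iv). Comparison with the zero solution gives \eqref{mainest} and $\mathbb G(0,0)=0$.

\emph{Step 3. Uniqueness.} Let $(\ff,\ff^\infty)$ be any solution with $\|\ff\|_0\le\varepsilon_0$ and $\|\ff\|_\sigma<\infty$ for some $\sigma>0$. Put $\tau=\min\{2\sigma,\sigma_0\}$. By \eqref{Gamma}, $[\Gamma(\ff,\ff)+\fS,\fR]_\tau<\infty$, so $\|\ff\|_\tau<\infty$ by Theorem \ref{linear}. After finitely many repetitions we find $\ff\in\mathcal U$, and (ii) follows from \eqref{stab}. \qed

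\appendix
\section{Known properties of the collision operator}\label{app}

We use the following classical facts about hard spheres; see \cite[Chapters 1 and 3]{Gl}. The function $\nu$ is continuous and radial, and
\begin{equation}\label{nu}
\nu_0(1+|v|)\le\nu(v)\le\nu_1(1+|v|)
\end{equation}
for some $\nu_0,\nu_1>0$. The operator $K$ has the symmetric kernel
\begin{equation}\label{hilbert}
k(v,\eta)=\frac{c_2}{|v-\eta|}\exp\Big\{-\frac{|v-\eta|^2}{8}-\frac{(|v|^2-|\eta|^2)^2}{8|v-\eta|^2}\Big\}
-c_1|v-\eta|\,e^{-\frac{|v|^2+|\eta|^2}{4}},
\end{equation}
with constants $c_1,c_2>0$. The operator $\FL:L^2_\nu\to L^2_{1/\nu}$ is bounded and symmetric, preserves parity, vanishes on $\N$, and satisfies
\begin{equation}\label{gap}
\ip{\FL h}{h}\ge c_0|h^\perp|_\nu^2
\end{equation}
for some $c_0>0$. Finally, $\Gamma(f,f)\perp\N$ by the conservation laws.

The two consequences below are also standard (cf.\ \cite{Guo}). We include their proofs to cover our range of weights.

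\begin{lemma}\label{kernel}
Let $\beta\ge0$ and $0\le\varpi<\frac14$. There are $C,c>0$ such that the function $k_*(\xi)=C|\xi|^{-1}e^{-c|\xi|^2}\in L^1(\R^3)\cap L^2(\R^3)$ satisfies
\begin{gather}
\Big(1+\frac{w(v)}{w(\eta)}\Big)|k(v,\eta)|\le k_*(v-\eta),\label{kstar}\\
\sup_v\int_{\R^3}k_*(v-\eta)\big(1+|\eta_3|^{-1/2}\big)\,d\eta<\infty.\label{graze}
\end{gather}
Moreover, $v\mapsto k(v,\cdot)$ is continuous from $\R^3$ to $L^1(\R^3)$.
\end{lemma}

\begin{proof}
Put $z=|v-\eta|$ and $t=(|v|^2-|\eta|^2)/z$. Then $|t|\le|v+\eta|$, so $z^2+t^2\le2(|v|^2+|\eta|^2)$. Hence
\[
|k(v,\eta)|\le C(z+z^{-1})e^{-(z^2+t^2)/8},\qquad
\frac{w(v)}{w(\eta)}\le(1+z)^\beta e^{\varpi zt}.
\]
Since $\varpi zt\le\frac\varpi2(z^2+t^2)$ and $\frac\varpi2<\frac18$, this gives \eqref{kstar}. The bound $\int_{\R^2}k_*(\xi)\,d\xi_1d\xi_2\le Ce^{-c\xi_3^2}$ gives \eqref{graze}. By \eqref{hilbert}, \eqref{kstar} and dominated convergence, $v\mapsto k(v,v-\cdot)$ is continuous into $L^1$. The last assertion follows because translations are continuous in $L^1$.
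\end{proof}

\begin{lemma}
There is $C_1>0$ such that, for all $\sigma,\tau\ge0$,
\begin{equation}\label{Gamma}
\|\nu^{-1}\Gamma(f,h)\|_{\sigma+\tau}\le C_1\|f\|_\sigma\|h\|_\tau .
\end{equation}
\end{lemma}

\begin{proof}
Conservation of energy gives $w(v)\le w(v')w(v_*')$ and
\begin{equation}\label{Gform}
\Gamma(f,h)(v)=\int_{\R^3}\int_{\mathbb S^2}|(v-v_*)\cdot\omega|\sqrt{\mu(v_*)}\,
\big\{f(v_*')h(v')-f(v_*)h(v)\big\}\,d\omega\,dv_* .
\end{equation}
Now use $w\ge1$ and $\int|v-v_*|\sqrt{\mu(v_*)}\,dv_*\le C\nu(v)$.
\end{proof}

\end{document}
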